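\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ud}{\mathrm d}
\newcommand{\un}{\underline}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[Th]{Hypothesis}
\newtheorem{rmk}[Th]{Remark}
\numberwithin{equation}{section}

\title[Eigenvector fluctuations beyond the fourth moment]{Central limit theorems for eigenvectors of matrices with diverging fourth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

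\begin{abstract}
Let $[u_{ij}]$ be the eigenvector matrix of a real symmetric matrix with i.i.d. entries, and let $S^n_{s,t}=\sum_{i\le ns,\,j\le nt}(u_{ij}^2-1/n)$. Benaych-Georges and Guionnet showed that, for a class of heavy tailed matrices, $S^n/\sqrt n$ has a Gaussian limit for $t$ outside the holes created by spectral atoms. We prove this assuming essentially only that the squared norm of a centered row converges in law, and we identify the covariance. We fill the holes for all diluted matrices and show that this is impossible in general. When the limit is zero, we find the true scale and the Gaussian limit as soon as the fourth moment diverges. The scale is $n^{1-\alpha/4}$ for tail index $2<\alpha<4$, and $\sqrt{n/d}$ for Erd\H os--R\'enyi graphs of any mean degree $1\ll d\ll n$.
\end{abstract}
\maketitle

\section{Introduction}

Wigner matrices with enough moments share many features with the Gaussian ensembles: their spectrum follows the semicircle law down to small scales, and their eigenvectors are delocalized \cite{ESY}. Matrices with heavy tailed entries and adjacency matrices of sparse graphs behave differently. Their limit spectral law is not the semicircle law \cite{BAG}, and is described by an operator on a random tree \cite{BL,BCC,Jung}. Their eigenvectors are only partly understood; see \cite{BoG,ALM} for L\'evy matrices.

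This article deals with a global statistic of the eigenvectors. For a real symmetric matrix $A=U\operatorname{diag}(\lam_1\le\dots\le\lam_n)U^*$, with $U=[u_{ij}]$ orthogonal, set
\[
S^n_{s,t}:=\sum_{i\le ns,\ j\le nt}\Big(u_{ij}^2-\frac1n\Big),\qquad B^n_{s,t}:=\frac{S^n_{s,t}}{\sqrt n}\qquad(0\le s,t\le1).
\]
The process $S^n$ is of order one for Haar matrices \cite{DR}, and for Wigner matrices under moment assumptions \cite{B12}; see also \cite{CES}. It is of order $\sqrt n$ for uniform permutation matrices \cite{Chapuy}. Benaych-Georges and Guionnet \cite{BG} proved that $B^n$ has a Gaussian limit for a class of heavy tailed matrices. They assume in particular that $n(\E e^{-i\lam a_{12}^2}-1)$ has a limit $\Phi(\lam)$ with two specific integral representations. Their covariance is given through nonlinear integral equations, and is shown not to vanish identically if $\Phi$ is not linear. The values of $t$ which correspond to atoms of the limit spectral law are excluded. For Erd\H os--R\'enyi graphs of fixed mean degree, this removes a dense family of intervals.

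We improve this theorem in three directions.
\begin{itemize}
\item We remove the conditions on $\Phi$. We identify the covariance and find exactly where the variance vanishes (Theorem \ref{T1}).
\item We obtain convergence on the whole square $[0,1]^2$ whenever $\Phi$ is not of compound Poisson type, and also for diluted matrices with arbitrary weights. For general compound Poisson arrays this is false (Proposition \ref{Pcounter}).
\item When $\Phi$ is linear, the limit of $B^n$ is zero. We find the right normalization and the Gaussian limit whenever the fourth moment diverges, however slowly (Theorem \ref{T2}).
\end{itemize}
In the last regime, the closest results we know concern smooth test functions. Benaych-Georges and Maltsev \cite{BM} found the scale $n^{1-\alpha/4}$ for linear eigenvalue statistics. Chu \cite{Chu} proved a central limit theorem for one entry $f(A)_{ii}$ of an Erd\H os--R\'enyi graph of mean degree between $n^c$ and $n^{1-c}$.

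The proofs start from exchangeability, which serves in \cite{BG} for tightness and for a variance computation (it is also used for eigenstate thermalization in \cite{Rel}). Given the unordered rows of $U$, the process $S^n$ is a sum sampled without replacement. It is therefore asymptotically Gaussian as soon as an empirical covariance converges and a H\"older bound holds. On the scale $\sqrt n$, the H\"older bound is automatic, and the covariance comes from the spectral measures at the vertices, as suggested heuristically in \cite{BG}. The holes require the convergence of eigenvalue multiplicities, for which we extend a formula of Salez \cite{Salez} to weighted trees. On smaller scales, the H\"older bound is the main difficulty. We deduce it from a local law which needs neither moment assumptions nor a rate of divergence.

\smallskip\noindent{\bf Organization of the paper.} Section \ref{S2} contains the statements. Theorem \ref{T1} is proved in Section \ref{S3}, from propositions established in Section \ref{S4}. Theorem \ref{T2} is proved in Section \ref{S5}, from propositions established in Sections \ref{S6} and \ref{S7}. General tools are gathered in the Appendix.

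\smallskip\noindent{\bf Notations.} We write $z=\lam+iy$ with $y>0$. The Stieltjes transform of $\mu$ is $\int(z-x)^{-1}\mu(\ud x)$. For $v,w\in\C^n$, $|v|$ is the Euclidean norm, $\|v\|=|v|/\sqrt n$, $\langle v,w\rangle=\frac1n\sum v_iw_i$ and $\un v=\frac1n\sum v_i$. Scalars are added to vectors coordinatewise, and $J$ is the all-ones matrix. The symbols $O_P$ and $o_P$ refer to bounds in probability. A process \emph{converges uniformly in law} if, after linear interpolation, it converges in law for the uniform norm. Interpolation changes $S^n$ by a bounded amount.

\section{Main results}\label{S2}

\begin{hyp}\label{H}
The entries of $A$ above the diagonal are i.i.d. copies of a real variable $a$, which depends on $n$. The diagonal entries are either all zero or further independent copies of $a$. Setting $c_n:=\E[a\mid |a|\le1]$ and $b:=a-c_n$, we have $c_n=O(n^{-1/2})$, and the sum of $n$ independent copies of $b^2$ converges in law.
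\end{hyp}

By the theory of triangular arrays \cite[Ch.~15]{Kal}, we then have, locally uniformly on $\R$,
\begin{equation}\label{Phi}
n(\E e^{-i\lam b^2}-1)\longrightarrow\Phi(\lam)=-i\sigma^2\lam+\int_0^\infty(e^{-i\lam x}-1)\Pi(\ud x),
\end{equation}
with $\sigma\ge0$ and $\int(x\wedge1)\Pi(\ud x)<\infty$. Moreover, $n\E[b^2\wedge1]$ is bounded and $\lim_{K\to\infty}\limsup_n n\p(|b|>K)=0$. Every pair $(\sigma,\Pi)$ is allowed. If $nc_n^2\to0$, as in all the examples of \cite{BG}, Hypothesis \ref{H} follows from just one of their five conditions, the convergence of $n(\E e^{-i\lam a^2}-1)$.

We call $A$ \emph{diluted} if $n\p(a\ne0)\to p\in(0,\infty)$ and the law of $a$ given $a\ne0$ does not depend on $n$. This law is arbitrary. In each eigenspace of $A$, the columns of $U$ are chosen as a uniform orthonormal basis, so that the rows of $U$ are exchangeable. Let $\nu_i:=\sum_ju_{ij}^2\delta_{\lam_j}$, let $\mu_n:=\frac1n\sum_i\nu_i$ be the empirical spectral law, and let $F_n$ be its distribution function. The second process of \cite{BG} is $C^n_{s,\lam}:=B^n_{s,F_n(\lam)}$.

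The next proposition is a version of results of \cite{BL,BCC,Jung}. We prove it in the generality that we need.

\begin{propo}\label{Ptree}
There is a unique law of a random probability measure $\nu$ whose Stieltjes transform $g$ satisfies, as a random function of $z$,
\begin{equation}\label{RDE}
g\overset{\rm law}=\Big(z-\sigma^2\E g-\sum_kx_kg_k\Big)^{-1}.
\end{equation}
Here $\{x_k\}$ is a Poisson process with intensity $\Pi$, and the $g_k$ are i.i.d. copies of $g$, independent of it. The measure $\nu$ is a.s. symmetric. Under Hypothesis \ref{H}, $\frac1n\sum_i\delta_{\nu_i}$ converges weakly in probability to the law of $\nu$.
\end{propo}

In particular $\mu_n\to\mu_\Phi:=\E\nu$. Let $F$ be the distribution function of $\mu_\Phi$ and let $E_\Phi$ be the closure of $F(\R)$. Its complement in $[0,1]$ is the union of the \emph{holes} $(F(\lam-),F(\lam))$. Define
\[
X(t):=\nu(\{x: F(x)\le t\})\qquad(t\in E_\Phi),
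\]
and extend $X$ affinely to each hole. Then $\E X(t)=t$. Let $B$ be the continuous centered Gaussian process on $[0,1]^2$ with
\begin{equation}\label{cov1}
\E[B_{s,t}B_{s',t'}]=(s\wedge s'-ss')\Cov(X(t),X(t')).
\end{equation}

\begin{Th}\label{T1}
Assume Hypothesis \ref{H}.
\begin{enumerate}
\item[(i)] The process $B^n$ converges uniformly in law to $B$ on $[0,1]\times E_\Phi$. If $\lam$ is not an atom of $\mu_\Phi$, then $\sup_s|C^n_{s,\lam}-B^n_{s,F(\lam)}|\to0$ in probability.
\item[(ii)] Suppose that $\sigma>0$, or that $\Pi$ has infinite mass, or that $A$ is diluted. Then $B^n$ converges uniformly in law to $B$ on $[0,1]^2$, and $\sup_{s,\lam}|C^n_{s,\lam}-B^n_{s,F(\lam)}|\to0$ in probability.
\item[(iii)] We have $B_{s,1-t}=-B_{s,t}$. For $0<s<1$, $\Var B_{s,t}>0$ if and only if $\Pi\ne0$ and $t\notin\{0,\frac12,1\}$.
\end{enumerate}
\end{Th}

It was suggested in \cite{BG} that the holes should be filled by Brownian bridges. On the scale $\sqrt n$, the interpolation is in fact affine. It rests on the following fact, which for unweighted graphs is a case of L\"uck approximation \cite{ATV}.

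\begin{propo}\label{Patoms}
If $A$ is diluted, then $\sup_\lam|F_n(\lam)-F(\lam)|\to0$ in probability.
\end{propo}

Some assumption is needed in (ii).

\begin{propo}\label{Pcounter}
There is a sequence satisfying Hypothesis \ref{H}, with bounded entries and $\Phi(\lam)=e^{-i\lam}-1$, for which $B^n$ does not converge in law on $[0,1]^2$.
\end{propo}

\begin{rmk}
In that example, $F_n$ does not converge to $F$ in the Skorokhod topology. This convergence is used in \cite{BG} to treat $C^n$, and its failure is the reason why (i) excludes atoms.
\end{rmk}

We turn to the case where $\Phi$ is linear and nonzero. After scaling, $\Phi(\lam)=-i\lam$, and $\nu$ is the semicircle law $\mu_{sc}$. Set
\[
\eps_n:=n\E[b^4\wedge1],\qquad \tau_n(\ud x):=\frac n{\eps_n}(x^2\wedge1)\,\p(b^2\in\ud x).
\]
Thus $n\eps_n$ is a truncated fourth moment of $\sqrt n\,b$. The $\tau_n$ are probability measures on the compact space $[0,\infty]$, so they converge along subsequences. Let $\gamma_t\in[-2,2]$ be the $t$-quantile of $\mu_{sc}$, and put
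\begin{equation}\label{Theta}
\Theta_x(t):=\frac1{x\wedge1}\int_0^{\gamma_t}\Big(\frac{1+x}{(1+x)^2-xu^2}-1\Big)\frac{\sqrt{4-u^2}}{2\pi}\ud u .
\end{equation}
By continuity, $\Theta_0(t)=-\gamma_t(4-\gamma_t^2)^{3/2}/(8\pi)$ and $\Theta_\infty(t)=\frac12-t$.

\begin{Th}\label{T2}
Assume Hypothesis \ref{H} with $\Phi(\lam)=-i\lam$. Suppose that $n\eps_n\to\infty$ and that $\tau_n\to\tau$ weakly on $[0,\infty]$. Then, for every $\delta>0$, $S^n/\sqrt{n\eps_n}$ converges uniformly in law on $[0,1]\times[\delta,1-\delta]$ to the continuous centered Gaussian process $W$ with
\[
\E[W_{s,t}W_{s',t'}]=(s\wedge s'-ss')\int\Theta_x(t)\Theta_x(t')\,\tau(\ud x).
\]
The variance is positive for all $s,t\in(0,1)$ with $t\ne\frac12$. The convergence holds on $[0,1]^2$ if and only if $\tau((1,\infty])=0$.
\end{Th}

\begin{rmk}[Examples]
For the Erd\H os--R\'enyi graph of mean degree $d$, with $d\to\infty$ and $d=o(n)$, divide the adjacency matrix by $\sqrt d$. Then $\eps_n\sim1/d$ and $\tau=\delta_0$. Hence, on the whole square and with $\beta$ a Brownian bridge,
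\[
\sqrt{d/n}\;S^n_{s,t}\longrightarrow\frac{\gamma_t(4-\gamma_t^2)^{3/2}}{8\pi}\,\beta_s .
\]
If $a=\xi/\sqrt n$, where $\xi$ has a fixed law with variance one and $\E\xi^4=\infty$, then $n\eps_n\to\infty$. If moreover $\p(|\xi|>u)$ is regularly varying with index $-\alpha$, $2<\alpha<4$, then Karamata's theorem gives
\[
n\eps_n\sim\frac4{4-\alpha}n^2\p(|\xi|>\sqrt n),\qquad\tau(\ud x)=\frac{\alpha(4-\alpha)}8(x^2\wedge1)x^{-1-\alpha/2}\ud x .
\]
The case where $n\eps_n$ stays bounded contains the GOE, whose limit is of another kind \cite{DR}. We do not treat it.
\end{rmk}

\section{Proof of Theorem \ref{T1}}\label{S3}

Let $X_i(t)$ be the linear interpolation of $\sum_{j\le nt}u_{ij}^2$ between the points of $\frac1n\mathbb Z$, and let $Y_i(t):=X_i(t)-t$. Then $\un Y(t)=0$, and $S^n_{s,t}$ differs from $\sum_{i\le ns}Y_i(t)$ by at most one. The $X_i$ are nondecreasing, take values in $[0,1]$ and have average $t$. Hence
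\begin{equation}\label{holder}
\|Y(t)-Y(t')\|^2\le\frac1n\sum_i|X_i(t)-X_i(t')|=|t-t'| .
\end{equation}
We apply Lemma \ref{LCLT} with $\delta_n=1$. It gives asymptotic equicontinuity in $t$ on the whole square, so the statements about $C^n$ follow from the pointwise or uniform convergence of $F_n$. It remains to prove, for the relevant $t,t'$, that
\begin{equation}\label{kernel}
\frac1n\sum_iX_i(t)X_i(t')\longrightarrow\E[X(t)X(t')]\quad\text{in probability.}
\end{equation}

\emph{Proof of (i).} Let $q_n$ and $q$ be the quantile functions of $\mu_n$ and $\mu_\Phi$. For $t\in E_\Phi$, we have $\one_{u\le t}=\one_{F(q(u))\le t}$ for almost every $u$. Since $[u_{ij}^2]$ is bistochastic, any continuous $f:\R\to[0,1]$ satisfies
\[
\frac1n\sum_i\Big|X_i(t)-\int f\ud\nu_i\Big|\le\int_0^1|\one_{u\le t}-f(q_n(u))|\ud u\longrightarrow\int|\one_{F\le t}-f|\,\ud\mu_\Phi .
\]
The last integral also bounds $\E|X(t)-\int f\ud\nu|$, and it can be made arbitrarily small. So \eqref{kernel} follows from Proposition \ref{Ptree}.

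\emph{Proof of (ii).} Suppose that $\sigma>0$ or that $\Pi$ is infinite, and assume that $\mu_\Phi(\{\lam\})>0$. If $\nu^k$ denotes the measure with transform $g_k$, then $Z:=\sigma^2\mu_\Phi(\{\lam\})+\sum x_k\nu^k(\{\lam\})$ is a.s. positive. Taking imaginary parts in \eqref{RDE} gives $1/|g(\lam+iy)|\ge Z/y$. Therefore $\nu(\{\lam\})\le y^2/Z\to0$ as $y\to0$, a contradiction. Thus $\mu_\Phi$ has no atom, $E_\Phi=[0,1]$, and $F_n\to F$ uniformly.

Suppose now that $A$ is diluted, and let $t=(1-\theta)F(\lam-)+\theta F(\lam)$ lie in a hole. By Proposition \ref{Patoms}, $F_n(\lam-)\to F(\lam-)$ and $F_n(\lam)\to F(\lam)$. Given $A$, the eigenvectors for $\lam$ form a uniform basis of a space of dimension of order $n$. Hence
\[
X_i(\lfloor nt\rfloor/n)-X_i(F_n(\lam-))=\nu_i(\{\lam\})\,\beta_i,
\]
where $\beta_i$ is a Beta variable with mean $\theta+o_P(1)$ and variance $O_P(1/n)$. With \eqref{holder}, we get
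\[
\frac1n\sum_i\big|X_i(t)-(1-\theta)X_i(F(\lam-))-\theta X_i(F(\lam))\big|\longrightarrow0 .
\]
So \eqref{kernel} extends from $E_\Phi$ to $[0,1]$.

\emph{Proof of (iii).} The symmetry of $\nu$ gives $X(1-t)=1-X(t)$ a.s. This proves the first claim and the vanishing at $t=\frac12$. If $\Pi=0$, then $\nu$ is deterministic. Let $\Pi\ne0$ and $0<t<\frac12$, and choose $R>0$ with $F(-R)\le t$. The variable $\sum x_k|\Im g_k(i)|$ is unbounded, and
\[
\nu([-R,R])\le(1+R^2)|g(i)|\le\frac{1+R^2}{\sum x_k|\Im g_k(i)|}.
\]
So, with positive probability, $X(t)\ge\frac12(1-\nu([-R,R]))>t=\E X(t)$. Hence $\Var X(t)>0$. \qed

\section{Proofs of Propositions \ref{Ptree}, \ref{Patoms} and \ref{Pcounter}}\label{S4}

\subsection{Proof of Proposition \ref{Ptree}}
By \eqref{rank} we may replace $A$ by $A-c_nJ$, whose resolvent we call $G$. The Stieltjes transforms of subprobability measures form a compact set for locally uniform convergence. Let $\mc L$ be a subsequential limit of the law of $G_{11}$. By \eqref{rank} and \eqref{conc}, the empirical laws of the $G_{jj}$ and of the $G^{(1)}_{jj}$ converge in probability to $\mc L$ along this subsequence.

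Consider the Schur formula \eqref{schur} for $G_{11}$. The diagonal entry tends to zero. So does the off-diagonal part of the quadratic form. Indeed, for large $K$ the first row is unlikely to have an entry above $K$, the variable $b\one_{|a|\le K}$ has mean and second moment $O(1/n)$, and \eqref{O2} applies after centering. Next, let $\ell$ be a real linear form in the values of a function at finitely many points. By \eqref{Phi},
\[
\E\Big[\exp\Big(-i\sum_{j>1}b_{1j}^2\,\ell(G^{(1)}_{jj})\Big)\Bigm|G^{(1)}\Big]\longrightarrow\exp\int\Phi(\ell(g))\mc L(\ud g).
\]
This is the characteristic function of $\Sigma:=\sigma^2\E g+\sum x_kg_k$. So $\mc L$ solves \eqref{RDE}. Any solution satisfies $iy\,g(iy)\to1$ as $y\to\infty$, hence is carried by transforms of probability measures.

For uniqueness we use hyperbolic geometry, in the spirit of \cite{FHS}. The quantity $\delta(w,w'):=|w-w'|/\sqrt{\Im w\,\Im w'}$ is invariant under inversion. Let $D:=\min(2,\delta)$. Couple two solutions $g,g'$, take i.i.d. copies $(g_k,g_k')$ of the pair, and form $\Sigma,\Sigma'$ with the same $x_k$. We have $|g-g'|\le D(g,g')/y$ and $\Im(z-\Sigma)\ge\max(y,x_k|\Im g_k|)$, and likewise for $\Sigma'$. Therefore
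\[
D\Big(\frac1{z-\Sigma},\frac1{z-\Sigma'}\Big)\le\frac{\sigma^2}{y^2}\E D(g,g')+\sum_k\Big(1\wedge\frac{x_k}{y^2}\Big)D(g_k,g_k').
\]
For large $y$, the right side has expectation at most $\frac12\E D(g,g')$. Summing over finitely many such points $z$ and minimizing over couplings, we see that $g$ and $g'$ have the same finite-dimensional laws there. By analyticity they have the same law. Finally, take $g'(z)=-\overline{g(-\bar z)}$. The new pair then has the same law as $(g,g')$, so $g=g'$ a.s. This is the symmetry of $\nu$. \qed

\subsection{Proof of Proposition \ref{Patoms}}
View $A$ as a weighted graph. Delete the loops, the edges with weight above $K$ in modulus, and the edges at vertices of degree above $K$. The expected rank of this perturbation is at most $\delta_Kn$ for large $n$, where $\delta_K\to0$. By interlacing, it suffices to treat the truncated graph.

Its weighted balls converge in total variation to those of a rooted tree $(\mc T,o)$, namely a Poisson Galton--Watson tree with i.i.d. weights $w_{uv}$, truncated in the same way. This tree satisfies the mass transport principle \cite{AL}, and its weighted adjacency operator $\mathbf A$ is bounded. By the method of moments, $\mu_n$ converges weakly in probability to the expected spectral measure $\mu$ of $\mathbf A$ at $o$. In particular $\mu_n(\{\lam\})\le\mu(\{\lam\})+o_P(1)$. It is therefore enough to prove that
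\begin{equation}\label{lower}
\liminf\E\mu_n(\{\lam\})\ge\mu(\{\lam\})\qquad\text{for each }\lam .
\end{equation}

Let $P$ be the projection onto $\ker(\mathbf A-\lam)$ and let $\mc V:=\{u:P_{uu}>0\}$. Write $\partial\mc V$ for the outer boundary of $\mc V$, and $\mc C(u)$ for the component of $u$ in $\mc V$. We claim that the components are finite, that each has $\lam$ as an eigenvalue, and that
\begin{equation}\label{salez}
\mu(\{\lam\})=\E\frac{\one_{o\in\mc V}}{|\mc C(o)|}-\p(o\in\partial\mc V).
\end{equation}
For unit weights this is due to Salez \cite{Salez}. We follow his mass transport argument, with projections in place of resolvents.

Let $u\sim v$, and let $f,f'$ lie in the kernel. Applying $\mathbf A-\lam$ to the restriction of $f$ to the side of $v$ gives $w_{uv}(f(v)e_u-f(u)e_v)$. This is orthogonal to $f'$, so $f(v)f'(u)=f(u)f'(v)$. Taking $f=Pe_u$ and $f'=Pe_v$ gives $P_{uv}^2=P_{uu}P_{vv}$. Hence the unit vectors $\psi_u:=Pe_u/\sqrt{P_{uu}}$ agree up to sign along each component $\mc C$. They vanish on $\partial\mc C$, so $\lam$ is an eigenvalue of $\mc C$.

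For $u\in\mc V$ and a neighbor $v\notin\mc V$, let $\theta(u,v)$ be the squared norm of $\psi_u$ on the side of $v$. Put $Q(u):=P_{uu}+\sum_v\theta(u,v)$ on $\mc V$, and $Q:=0$ elsewhere. Then $\sum_{u\in\mc C}Q(u)=1$ for each component.

Fix $v\in\partial\mc V$. For $u\sim v$, let $\phi_u$ be the projection of $w_{uv}e_u$ onto the $\lam$-eigenspace of the branch of $\mc T\setminus v$ which contains $u$. Let $\phi:=\sum\phi_u$. The kernel of $\mathbf A-\lam$ is the orthogonal complement of $\phi$ in the direct sum of these eigenspaces. Thus $P(w_{uv}e_u)=\phi_u-p_u\phi$, with $p_u:=|\phi_u|^2/|\phi|^2$. This vector has squared norm $p_u(1-p_u)|\phi|^2$, of which $p_u^2(1-p_u)|\phi|^2$ lies outside the branch of $u$. So $u\in\mc V$ if and only if $0<p_u<1$, and then $\theta(u,v)=p_u$. Since $v$ has a neighbor in $\mc V$, it follows that $\sum_u\theta(u,v)=1$.

Mass transport now gives $\E[Q(o)|\mc C(o)|]=\p(o\in\mc V)$, so the components are finite. It also gives $\E[\one_{o\in\mc V}/|\mc C(o)|]=\E Q(o)=\E P_{oo}+\p(o\in\partial\mc V)$, which is \eqref{salez}.

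We return to the finite graph. For any vertex set $\mc V'$, the multiplicity of $\lam$ is at least the number of components of $\mc V'$ with eigenvalue $\lam$, minus $|\partial\mc V'|$. Indeed, each boundary vertex imposes one linear condition. Approximate the event $\{o\in\mc V\}$ in probability by an event which depends on the weighted ball of radius $R$, and use this rule to define $\mc V'$. Count only the components of size at most $k$. The resulting lower bound for $\mu_n(\{\lam\})$ is the average of a bounded local function. Let $n\to\infty$, then $R\to\infty$, then $k\to\infty$. Its expectation tends to the right side of \eqref{salez}, which proves \eqref{lower}. \qed

\subsection{Proof of Proposition \ref{Pcounter}}
Take the Erd\H os--R\'enyi graph with edge probability $1/n$. Use unit weights for even $n$, and i.i.d. weights uniform on $[1,1+1/n]$ for odd $n$. Divide $[F(1-),F(1)]$ into $k$ equal intervals, and let $\Delta_l$ denote the increment over the $l$-th one. By Lemma \ref{Lmax}, $B^n$ is pointwise bounded in $L^4$. So convergence in law would force the convergence of
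\[
\sum_l\E(\Delta_lB^n_{1/2,\cdot})^2=\frac14\sum_l\E\|\Delta_lY\|^2+o(1).
\]
Along even $n$, the limit is at most $1/k$, because $X$ is affine on the hole. For odd $n$, there are about $ne^{-2}/2$ isolated edges. Each gives an a.s. simple eigenvalue $\lam_j\in[1,1+1/n]$ with $\sum_iu_{ij}^4=\frac12$. All but $o_P(n)$ of the ratios $j/n$ lie in the hole. Hence $\sum_l\|\Delta_lY\|^2\ge e^{-2}/4-1/k-o_P(1)$. For large $k$ the two bounds are incompatible. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

Write $\eps=\eps_n$. Since $\Phi(\lam)=-i\lam$, we have $\eps\to0$ and $v_n:=n\E[b^2\one_{|a|\le1}]\to1$. We divide $A$ by $\sqrt{v_n}$, after adding $c_nI$ if its diagonal is zero. This does not change $U$. From now on
\[
A=H+c_nv_n^{-1/2}J,
\]
where the entries of $H$ are copies of $h:=b/\sqrt{v_n}$, except possibly for a zero diagonal. Call an entry \emph{large} if the original entry satisfies $|a_{ij}|>1$. Replacing the large entries of $H$ by zero gives a matrix $H'$ with entries $h'$. With $r:=\rank(A-H')$, we have
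\begin{equation}\label{mom}
\E h'=0,\quad\E h'^2=\frac1n,\quad\E h'^4+\p(\text{large})\le\frac{C\eps}n,\quad\E r\le Cn\eps,\quad\frac1n=o(\eps).
\end{equation}

Let $\Gamma(z)$ and $\Gamma'(z)$ be the vectors of diagonal entries of $(z-A)^{-1}$ and $(z-H')^{-1}$. Let $m$ be the Stieltjes transform of $\mu_{sc}$, and $\rho:=|\Im m|$. Recall that $m+1/m=z$, that $|m|\le1$, and that $y\rho$ increases with $y$. Recall also that $\rho\asymp(||\lam|-2|+y)^{1/2}$ for $|\lam|\le2+y$ and $y\le2$.

\begin{propo}\label{Plocal}
There is $\omega\in(0,1/24)$ such that, with $\mc D:=\{z:|\lam|\le2,\ y\le1,\ y\rho\ge\eps^{1/2+\omega}\}$,
\[
\sup_{z\in\mc D}\,y^{7/8}\|\Gamma(z)-m(z)\|=O_P(\sqrt\eps).
\]
\end{propo}

For $x\ge-1$, let $\mu^x$ be the symmetric probability measure with Stieltjes transform $g^x:=1/(z-(1+x)m)$. With $f_z(u):=\frac1\pi\arctan\frac{\lam-u}y$, set
\[
T_i(z):=\int f_z\,\ud(\nu_i-\mu_{sc}),\qquad k_z(x):=\int f_z\,\ud(\mu^x-\mu_{sc}).
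\]

\begin{propo}\label{Pmacro}
For fixed $z,z'$, we have $\un T(z)=o_P(\sqrt\eps)$ and, in probability,
\[
\frac1\eps\langle T(z),T(z')\rangle\longrightarrow\int\frac{k_z(x)k_{z'}(x)}{x^2\wedge1}\tau(\ud x).
\]
\end{propo}

We now deduce the theorem, keeping the vectors $X(t)$ and $Y(t)$ of Section \ref{S3}.

\emph{H\"older bound.} For $\lam\in[-2,2]$, let $\lam^*$ be the lowest point of $\mc D$ with real part $\lam$. Then $\Im\lam^*\le C\eps^{1/3}$. Join $z,z'\in\mc D$ by two vertical segments and one horizontal segment, the latter at height $\min(1,\max(y,y',|z-z'|,C\eps^{1/3}))$. By \eqref{path} and Proposition \ref{Plocal}, uniformly in $z,z'\in\mc D$,
\begin{equation}\label{Tholder}
\|T(z)-T(z')\|=O_P(\sqrt\eps)\,(|z-z'|+\eps^{1/3})^{1/8}.
\end{equation}

Let $t_-:=F_n((-2)-)$ and $t_+:=F_n(2)$. For $t\in[t_-,t_+]$, choose $\lam_t\in[-2,2]$ with $F_n(\lam_t-)\le t\le F_n(\lam_t)$, taking $\lam_{t_\pm}=\pm2$. Then $X_i(t)$ lies between $\nu_i((-\infty,\lam_t))$ and $\nu_i((-\infty,\lam_t])$. Apply \eqref{pleijel} at $\lam_t^*$ to $\nu_i$ and to $\mu_{sc}$, and subtract. The error is at most $Cy(|\Gamma_i-m|+\rho)$. Hence, uniformly in $t$,
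\begin{equation}\label{sharp}
\|X(t)-F(\lam_t)-T(\lam_t^*)\|=O_P(\eps^{1/2+\omega}).
\end{equation}

By Proposition \ref{Pmacro}, $\|T(i)\|=O_P(\sqrt\eps)$. Averaging \eqref{sharp} over the coordinates and using \eqref{Tholder}, we find $\sup_t|t-F(\lam_t)|=O_P(\sqrt\eps)$. So $t_-\to0$ and $t_+\to1$. Since $\gamma$ is $\frac23$-H\"older, we also have $\sup_t|\lam_t-\gamma_t|=O_P(\eps^{1/3})$. Centering a vector reduces its norm, so that
\[
\|Y(t)-Y(t')\|=O_P(\sqrt\eps)\,(|t-t'|^{1/12}+\eps^\omega)\qquad\text{uniformly on }[t_-,t_+].
\]
If $|t-t'|\ge\eps^2$, then $\eps^\omega\le|t-t'|^{\omega/2}$. Otherwise, \eqref{holder} gives the bound $\sqrt\eps\,|t-t'|^{1/4}$. Thus $\hat Y(t):=Y((t\vee t_-)\wedge t_+)$ satisfies the H\"older condition of Lemma \ref{LCLT}, with $\delta_n=\eps$ and exponent $\omega/2$.

\emph{Covariance.} Fix $t\in[0,1]$, and let $z=\gamma_t+i\delta$ with $0<\delta\le1$. By \eqref{Tholder} and \eqref{sharp},
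\[
\|\hat Y(t)-T(z)+\un T(z)\|\le\sqrt\eps\,\big(O_P(1)\delta^{1/8}+o_P(1)\big),
\]
where the $O_P(1)$ term does not depend on $\delta$. For $x>0$, $|\lam|\le2$ and $y\le1$, we have
\[
|g^x-m|=x|m|^2|g^x|\le(x\wedge1)/\rho\le C(x\wedge1)y^{-1/2}.
\]
By \eqref{path}, as $\delta\to0$, $k_z(x)/(x\wedge1)$ therefore converges uniformly in $x$ to
\[
(\mu^x-\mu_{sc})((-\infty,\gamma_t])/(x\wedge1).
\]
By symmetry and Stieltjes inversion, this equals $\Theta_x(t)$. Proposition \ref{Pmacro} now gives
\[
\langle\hat Y(t),\hat Y(t')\rangle/\eps\to\int\Theta_x(t)\Theta_x(t')\,\tau(\ud x)\qquad(t,t'\in[0,1]).
\]
By Lemma \ref{LCLT}, the process built from $\hat Y$ converges to $W$ on $[0,1]^2$. Since $t_-\to0$ and $t_+\to1$, the first claim follows.

\emph{Positivity and edges.} The integrand in \eqref{Theta} has the sign of $u^2-1-x$. Its integral over $[0,2]$ is nonpositive, as $\mu^x([-2,2])\le1$. So $\Theta_x(t)<0$ for $\frac12<t<1$, and this holds also for $x=0$ and $x=\infty$. Since $\Theta_x(1-t)=-\Theta_x(t)$, the variance is positive as claimed.

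Outside $[-2,2]$, the measure $\mu^x$ has no mass if $0\le x\le1$. If $x>1$, it has two atoms there, each of mass $(x-1)/(2x)$. Hence $\Theta_x(0)=(x-1)_+/(2x)$. If $\tau((1,\infty])>0$, then $W_{1/2,0}$ is nondegenerate whereas $S^n_{1/2,0}=0$, so convergence on the square fails. If $\tau((1,\infty])=0$, then \eqref{sharp} and the estimates above give $\|X(t_-)\|=o_P(\sqrt\eps)$, because $F(-2)=0$ and $\un T(z)=o_P(\sqrt\eps)$. Lemma \ref{Lmono}, applied to $X_i(t\wedge t_-)$, shows that $\sup_{s,\,t\le t_-}|S^n_{s,t}|=o_P(\sqrt{n\eps})$. The upper edge is treated in the same way. \qed

\section{Proof of Proposition \ref{Plocal}}\label{S6}

We work on $\mc D^+:=\{z:|\lam|\le2+y,\ y\le2,\ y\rho\ge c\eps^{1/2+\omega}\}$. Here $c$ is so small that $\mc D^+$ contains the disc of radius $y/10$ around each point of $\mc D$. An event is \emph{overwhelming} if it fails with probability at most $\exp(-\eps^{-c'})$, for some $c'>0$ and uniformly in $z$. All the quantities below have moments polynomial in $1/\eps$, so the complements of such events do not affect our expectations.

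Write the Schur formula for $H'$ as $\Gamma_i'=1/(z-\un\Gamma'-Z_i)$. With $G^{(i)}$ the resolvent of the $i$-th minor of $H'$,
\begin{equation}\label{Z}
Z_i=H'_{ii}+\sum_{j\ne i}\Big(H_{ij}'^2-\frac1n\Big)G^{(i)}_{jj}+O_i+O\Big(\frac1{ny}\Big),\qquad O_i:=\sum_{j\ne k}H'_{ij}G^{(i)}_{jk}H'_{ik},
\end{equation}
where $j,k\ne i$ in the last sum. Averaging over $i$ gives $(\un\Gamma'-m)(\un\Gamma'-1/m)=-\langle\Gamma',Z\rangle$. Since $\Im(1/m)\ge\rho$ and $\Im\un\Gamma'<0$,
\begin{equation}\label{stab}
|\un\Gamma'-m|\le\|\Gamma'\|\,\|Z\|/\rho .
\end{equation}

\emph{Step 1: an a priori estimate.} Suppose that $y\rho\ge\eps^{1/2-\omega}$, and let $\iota:=\rho+\E|\un\Gamma'-m|$. From \eqref{mom}, \eqref{ward} and \eqref{O2} we get $\E\|\Gamma'\|^2\le\iota/y$ and $\E\|Z\|^2\le C\eps\iota/y$. Then \eqref{stab} gives $\E|\un\Gamma'-m|\le C\eps^\omega\iota$. Thus $\iota\le2\rho$, and both $\E|\un\Gamma'-m|$ and $\E|Z_1|$ are $o(\rho)$.

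Next, $\Gamma_1'-m=\Gamma_1'm(Z_1+\un\Gamma'-m)$, and $|\Gamma_1'|\le2$ when the last factor has modulus at most $\frac12$. So $\E\min(\rho,|\Gamma_1'-m|)=o(\rho)$.

By \eqref{rank} and $\eps/y=o(\rho)$, these bounds, averaged over the indices, pass to $A$. They also pass to the minors of $A$ and $H'$ with one or two indices removed. We have $ny^2\rho^2\ge\eps^{-2\omega}$. Hence \eqref{conc} shows that, with overwhelming probability, the resolvent $G$ of each of these matrices satisfies
\begin{equation}\label{apriori}
\Big|\frac1n\Tr G-m\Big|\le\frac\rho2,\qquad|G_{jj}-m|\le\frac\rho2\ \text{ for at least $n/2$ indices }j.
\end{equation}

\emph{Step 2: moving down.} For $z\in\mc D^+$, let $L\ge1$ be minimal such that Step 1 applies at $z_0:=\lam+iLy$. Put $\rho_0:=\rho(z_0)$, so that $c\rho\le\rho_0\le C\sqrt L\rho$. We have $L\le C\eps^{-2\omega}$. Moreover $L>1$ only if $y^{3/2}\le C\eps^{1/2-\omega}$, so $L\le Cy^{-7\omega}$ in all cases. We write $u\prec v$ for $u\le Cy^{-C_0\omega}v$, where $C_0$ is a numerical constant which does not depend on $\omega$.

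The Stieltjes transform $g$ of any positive measure satisfies
\[
L^{-1}|\Im g(z_0)|\le|\Im g(z)|\le L|\Im g(z_0)|,\qquad|g(z)-g(z_0)|\le L|\Im g(z_0)| .
\]
Thus \eqref{apriori} at $z_0$ implies, at $z$,
\begin{equation}\label{down}
\rho\prec\Big|\frac1n\Im\Tr G\Big|,\qquad\Big|\frac1n\Tr G-m\Big|\prec\rho,\qquad\frac{\rho_0}{2L}\le|\Im G_{jj}|\le\frac{3L\rho_0}2\ \text{ for $n/2$ indices}.
\end{equation}

\emph{Step 3: a bound on one entry.} We claim that, for $A$, for $H'$ and for a minor of $H'$ of size $n-1$, each given diagonal entry satisfies
\begin{equation}\label{entry}
|G_{ii}|\prec1/\rho\qquad\text{with overwhelming probability.}
\end{equation}
Let $\mathbf a$ be the $i$-th column without its diagonal entry, and let $M:=-\Im G^{(i)}$. Then $0\le M\le1/y$ and $1/|G_{ii}|\ge\mathbf a^*M\mathbf a$. Condition on a minor which satisfies \eqref{down}.

Let $\varphi$ be the characteristic function of a coordinate of $\mathbf a$. By \eqref{mom}, $\E|h'|^3\le C\sqrt\eps/n$, and so
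\[
|\varphi(u)|\le1-\frac{u^2}{2n}+\frac{C\sqrt\eps|u|^3+C\eps}n\le e^{-u^2/(4n)}\qquad\text{for }1\le|u|\le c\eps^{-1/2}.
\]
Put $N:=\eps^{-1/4}$ and $\theta:=NL/\rho_0$. Let $\xi$ be a centered Gaussian vector with covariance $2\theta M$. Choose a $2/\sqrt N$-Lipschitz function $0\le\chi\le1$ which equals one for $\sqrt N\le|u|\le N$ and is supported in $\sqrt N/2\le|u|\le2N$. Then
\[
\E e^{-\theta\mathbf a^*M\mathbf a}=\E\prod_j\varphi(\xi_j)\le\E e^{-N\Psi/16},\qquad\Psi:=\frac1n\sum_j\chi(\xi_j).
\]
At least $n/2$ of the variances of the $\xi_j$ lie in $[N,3L^2N]$, and $L=o(\sqrt N)$. Hence $\E\Psi\ge1/8$. As a function of a standard Gaussian vector, $\Psi$ has squared Lipschitz constant at most $8L/(ny\rho_0)\le1/N$. Gaussian concentration gives $\p(\Psi<1/16)\le e^{-cN}$, so $\E e^{-\theta\mathbf a^*M\mathbf a}\le2e^{-cN}$. By Markov's inequality, $\mathbf a^*M\mathbf a\ge c\rho_0/(2L)$ with overwhelming probability. This proves \eqref{entry}.

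\emph{Step 4: a pathwise bound.} With overwhelming probability, \eqref{down} holds for $H'$, and the indices at which $A$ or $H'$ violates \eqref{entry} have proportion at most $\eps^{20}$. Since $|\Gamma_i|$, $|\Gamma_i'|$ and $|\Gamma_i'Z_i|$ are at most $Cy^{-2}$, these indices contribute less than $\eps^{10}$ to the squared norms below.

Let $\tilde m:=1/(z-\un\Gamma')$ and $\zeta:=\|Z\|+\eps$. We have $|z-\un\Gamma'|\ge\max(|\Im\un\Gamma'|,1-|\un\Gamma'-m|)$. So the first two bounds in \eqref{down} give $|\tilde m|\prec1$. The identity $\Gamma_i'-\tilde m=\tilde m\Gamma_i'Z_i$ then yields $\|\Gamma'-\tilde m\|\prec\zeta/\rho$.

If $\zeta\le\rho$, it follows that $\|\Gamma'\|\prec1$, and \eqref{stab} gives $|\un\Gamma'-m|\prec\zeta/\rho$. If $\zeta>\rho$, the same bound follows from \eqref{down}. As $\tilde m-m=\tilde mm(\un\Gamma'-m)$, we obtain $\|\Gamma'-m\|\prec\zeta/\rho$.

Finally, combining the $\ell^1$ bound \eqref{rank} with \eqref{entry} gives $\|\Gamma-\Gamma'\|^2\prec r/(ny\rho)+\eps^{10}$. Altogether, with overwhelming probability,
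\begin{equation}\label{V}
V(z):=\|\Gamma-m\|^2\prec\rho^{-2}\|Z\|^2+(\eps+r/n)\,y^{-3/2}.
\end{equation}

\emph{Step 5: uniformity.} By \eqref{ward}, \eqref{down} and \eqref{entry}, $\E|G^{(1)}_{22}|^2\prec\min(\rho/y,\rho^{-2})\le y^{-2/3}$. Write $O=(O_i)_i$. From \eqref{Z} and \eqref{O4}, together with $\eps\le y\rho$, we deduce
\[
\E\|Z-O\|^2\prec\eps y^{-2/3},\qquad\E\|O\|^4\prec\eps^2\rho^2y^{-2}.
\]
For $k\ge0$, let $\theta_k:=C_1(\eps+r/n)2^{7k/4}$, and consider $y\asymp2^{-k}$. For large $C_1$ and small $\omega$, the contribution of the last term of \eqref{V} is at most $\theta_k/2$. Using $(u-\theta_k/2)_+\le u^2/\theta_k$ for the contribution of $O$, we get
\[
\E(V-\theta_k)_+\prec\rho^{-2}\eps y^{-2/3}+\rho^{-4}\frac{\eps^2\rho^2y^{-2}}{\eps y^{-7/4}}\prec\eps\rho^{-2}y^{-2/3}.
\]
The function $(V-\theta_k)_+$ is subharmonic in $z$, and $\int\rho^{-2}\ud\lam\le C(k+1)$ at height $y\asymp2^{-k}$. The mean value inequality on discs of radius $y/10$ therefore gives
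\[
\E\sup_{z\in\mc D,\ 2^{-k-1}\le y\le2^{-k}}(V-\theta_k)_+\le C\eps(k+1)2^{(5/3+C_0\omega)k}.
\]
Choose $\omega$ with $C_0\omega<1/12$. Multiplying by $2^{-7k/4}$, summing over $k$ and using $\E r\le Cn\eps$, we conclude that $\E\sup_{\mc D}y^{7/4}V\le C\eps$. \qed

\section{Proof of Proposition \ref{Pmacro}}\label{S7}

Let $\xi_i:=\sum_{j\ne i}H_{ij}^2-1$. We show that $T_i(z)$ can be replaced by $k_z(\xi_i)$, and then prove a law of large numbers for the $\xi_i$.

\emph{Step 1.} We claim that, locally uniformly in $z$,
\begin{equation}\label{approx}
\E\|\Gamma-(g^{\xi_i})_i\|^2=o(\eps).
\end{equation}
By \eqref{rank}, replacing $A$ by $H$ costs $O(1/n)$. So let $G$ be the resolvent of $H$, and write $G_{11}=1/(z-Q)$ by \eqref{schur}. Proposition \ref{Ptree} gives $\E|G^{(1)}_{22}-m|^2\to0$. We also have
\begin{equation}\label{trace}
\E\Big|\frac1n\Tr G^{(1)}-m\Big|^2=O(1/n+\eps^2).
\end{equation}
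Indeed, the variance is $O(1/n)$ by \eqref{conc}. For the bias, \eqref{rank} allows us to pass to $H'$ at a cost $O(\eps)$. The Schur term $Q'$ of $H'$ has variance $O(\eps)$ and mean $\bar g=\E\un\Gamma'+O(1/n)$. A second order expansion of $1/(z-Q')$ gives $\bar g=1/(z-\bar g)+O(\eps)$. Hence $\bar g=m+O(\eps)$, by the factorization used for \eqref{stab}.

Suppose that the first row has no large entry. Then $Q-(1+\xi_1)m$ is the sum of $H'_{11}$, of $\sum_jH_{1j}'^2(G^{(1)}_{jj}-m)$ and of an off-diagonal form. By \eqref{O2} and \eqref{trace}, the second moment of this sum is
\[
O\big(1/n+\eps^2+\eps\,\E|G^{(1)}_{22}-m|^2\big)=o(\eps).
\]
This event thus contributes $o(\eps)$ to \eqref{approx}.

A large diagonal entry, or two large entries, occur in the first row with probability $o(\eps)$. There remains the event, of probability $O(\eps)$, that exactly one off-diagonal entry is large, say $H_{12}$. Condition on it and on the value of $H_{12}$. The other entries of the row remain independent and centered, and
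\[
Q=H_{12}^2(m+o_P(1))+H_{12}\,o_P(1)+m+o_P(1)=(1+\xi_1)(m+o_P(1)),
\]
uniformly in this value. Since $|g^{\xi_1}|\le1/((1+\xi_1)\rho)$, the bounded variable $G_{11}-g^{\xi_1}$ tends to zero in conditional probability. This proves \eqref{approx}.

\emph{Step 2.} We claim that
\begin{equation}\label{tail}
\lim_{M\to\infty}\limsup_n\E\|T(iM)\|/\sqrt\eps=0 .
\end{equation}
We use $T(iM)=\frac1\pi\int_M^\infty\Re\Gamma(iy)\ud y$. Put $K:=\sqrt M$, and distinguish three kinds of indices $j$.

Suppose first that the $j$-th rows of $A$ and $H'$ have norm at most $K$. The identity $(z-A)^{-1}-z^{-1}=(z-A)^{-1}A/z$, and its analogue for $H'$, give $|\Gamma_j-\Gamma_j'|\le2K/y^2$ at $z=iy$. By \eqref{rank}, these indices contribute at most $4Kr/(ny^3)$ to $\|\Gamma-\Gamma'\|^2$. Also, $|\Re\Gamma_j'|\le(|\Re\un\Gamma'|+|Z_j|)/y^2$ for every $j$. For $y\ge2$, this gives $\|\Re\Gamma'\|\le2\|Z\|/y^2$, where $\E\|Z\|^2\le C\eps$. So these indices contribute at most $C\sqrt{K\eps/M}$ to $\E\|T(iM)\|$.

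Suppose next that $A_{jl}$ is large for some $l\ne j$, and that rows $j$ and $l$ of $A$ have norm at most $K$ once this entry is removed. Deleting the other entries of these rows and columns changes $A$ by at most $4K$ in operator norm. It leaves a $2\times2$ block with zero diagonal, whose resolvent at $iy$ has purely imaginary diagonal. Hence $|\Re\Gamma_j(iy)|\le4K/y^2$. These indices have expected proportion $O(\eps)$, so they contribute at most $C\sqrt\eps K/M$.

Finally, the squared norm of a row of $H'$ has mean at most one and variance $O(\eps)$, and $\sqrt n\,c_n$ is bounded. By Chebyshev's inequality, the remaining indices have expected proportion at most $C\eps/K^4+o(\eps)$. As $|T_j|\le1$, \eqref{tail} follows.

By symmetry, $k_{iM}=0$. Integrating \eqref{approx} from $iM$ to $z$ by means of \eqref{path}, and using \eqref{tail}, we obtain
\begin{equation}\label{Tk}
\|T(z)-(k_z(\xi_i))_i\|=o_P(\sqrt\eps).
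\end{equation}

\emph{Step 3.} Let $\phi$ be bounded on $[-1,\infty)$, with three bounded derivatives and $\phi(0)=0$. Set $\Lambda(u):=\E[\phi(u+h^2)-\phi(u)-\phi'(u)h'^2]$. We claim that
\begin{equation}\label{LLN}
\frac1n\sum_i\phi(\xi_i)=n\Lambda(0)+o_P(\eps).
\end{equation}
Replacing one entry $h$ by an independent copy $\tilde h$ changes $\sum_i\phi(\xi_i)$ by at most $C(h^2\wedge1+\tilde h^2\wedge1)$. By the Efron--Stein inequality, the left side of \eqref{LLN} has variance $O(\eps/n)=o(\eps^2)$.

For the mean, let $s_k:=\sum_{j\le k}(h_j^2-1/n)$, where the $h_j$ are i.i.d. copies of $h$. Then $\E\phi(\xi_1)=\E\phi(s_{n-1})+O(1/n)$. Taylor's formula and \eqref{mom} give
\[
\E\phi(s_{k+1})-\E\phi(s_k)=\E\Lambda(s_k)+O(n^{-2}),\qquad|\Lambda(u)-\Lambda(0)|\le C(|u|\wedge1)\eps/n,
\]
as well as $\Lambda(0)=O(\eps/n)$. Since $\max_{k<n}\E(|s_k|\wedge1)\to0$, summing over $k$ proves \eqref{LLN}.

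Now $k_z(x)=-\frac1\pi\Im\int_i^z(g^x-m)$. This function is bounded with bounded derivatives, vanishes at $0$, and has a limit at infinity. Taking $\phi=k_z$ in \eqref{LLN} and using \eqref{Tk} gives $\un T(z)=o_P(\sqrt\eps)$. For $\phi=k_zk_{z'}$, we have $\phi'(0)=0$, and $\phi(x)/(x^2\wedge1)$ is continuous on $[0,\infty]$. Since $v_n\to1$ and $\tau_n\to\tau$,
\[
\frac{n\Lambda(0)}\eps=\int\frac{\phi(x/v_n)}{x^2\wedge1}\tau_n(\ud x)\longrightarrow\int\frac{\phi(x)}{x^2\wedge1}\tau(\ud x).
\]
Together with \eqref{Tk}, this concludes the proof. \qed

\section{Appendix}

\subsection{Sums of exchangeable functions}
The first lemma is a form of Garsia's inequality \cite{Garsia}.

\begin{lem}\label{Lmax}
Let $v\in\R^n$ have zero sum, let $\varpi$ be a uniform permutation, and let $\Sigma_k:=\sum_{i\le k}v_{\varpi(i)}$. Then $\E\max_k|\Sigma_k|^p\le C_p|v|^p$ for all $p\ge2$.
\end{lem}
\begin{proof}
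The sequence $\Sigma_k/(n-k)$ is a martingale. By Doob's inequality and time reversal, it suffices to bound $\Sigma_l$ for $l=\lfloor n/2\rfloor$. Up to one term, $2\Sigma_l=\sum_{i\le l}(v_{\varpi(i)}-v_{\varpi(i+l)})$. Given the unordered pairs, this is a Rademacher sum, and Khintchine's inequality applies.
\end{proof}

\begin{lem}\label{LCLT}
Let $Y=Y^n:[0,1]\to[-1,1]^n$ be a random function with exchangeable coordinates and $\un Y=0$. Let $n\delta_n\to\infty$, and put $W^n_{s,t}:=(n\delta_n)^{-1/2}\sum_{i\le ns}Y_i(t)$. Suppose that, for some $\gamma>0$,
\[
\sup_{t\ne t'}\frac{\|Y(t)-Y(t')\|}{|t-t'|^\gamma}=O_P(\sqrt{\delta_n}).
\]
Then $W^n$ is asymptotically equicontinuous in $t$, uniformly in $s$. Suppose also that $\langle Y(t),Y(t')\rangle/\delta_n$ converges in probability to a deterministic $K(t,t')$ for all $t,t'$ in a closed set $I$. Then $W^n$ converges uniformly in law on $[0,1]\times I$ to the centered Gaussian process with covariance $(s\wedge s'-ss')K(t,t')$.
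\end{lem}
\begin{proof}
Condition on the unordered family $\{Y_i\}$. Its order is then uniform. By Lemma \ref{Lmax},
\begin{equation}\label{incr}
\E\sup_s|W^n_{s,t}-W^n_{s,t'}|^p\le C_p\big(\|Y(t)-Y(t')\|/\sqrt{\delta_n}\big)^p .
\end{equation}
Kolmogorov's chaining argument, with $p\gamma>1$, gives the equicontinuity.

For fixed $t\in I$, the process $W^n_{\cdot,t}$ is tight. If $K(t,t)=0$, this follows from Lemma \ref{Lmax}. Otherwise we use \cite[Th.~24.1]{Bil}: the partial sums of a uniformly permuted vector with zero sum, unit norm and vanishing largest entry converge to a Brownian bridge.

Finally, $\sum_l\alpha_lW^n_{s_l,t_l}$ has the law of $\sum_ic_{i\varpi(i)}$, where
\[
c_{ij}:=(n\delta_n)^{-1/2}\sum_l\alpha_l\big(\one_{i\le ns_l}-\lfloor ns_l\rfloor/n\big)Y_j(t_l).
\]
This array has zero row and column sums, and $\max|c_{ij}|\to0$. The variance $\frac1{n-1}\sum c_{ij}^2$ tends to the announced value. Hoeffding's combinatorial central limit theorem states that these conditions imply a Gaussian limit; see \cite{Bol}.
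\end{proof}

\begin{lem}\label{Lmono}
Let $X_1,\dots,X_n$ be exchangeable, continuous and nondecreasing on $[0,1]$, with $X_i(0)=0$. Conditionally on their unordered family,
\[
\E\sup_{s,t}\Big|\sum_{i\le ns}(X_i(t)-\un X(t))\Big|\le C|X(1)| .
\]
\end{lem}
\begin{proof}
Let $\phi(t):=\sum_iX_i(1)X_i(t)$, which increases from $0$ to $|X(1)|^2$. We have $|X(t)-X(t')|^2\le|\phi(t)-\phi(t')|$. Apply Lemma \ref{Lmax} with $p=4$ to the increments, and chain in the parameter $\phi$.
\end{proof}

\subsection{Resolvents and quadratic forms}
Let $M$ be real symmetric and $G=(z-M)^{-1}$. Let $G^{(i)}$ be the resolvent of the minor without index $i$, and let $\mathbf a_i$ be the $i$-th column without its diagonal entry. We use the classical identities
\begin{align}
G_{ii}&=\big(z-M_{ii}-\mathbf a_i^*G^{(i)}\mathbf a_i\big)^{-1},\label{schur}\\
\sum_k|G_{jk}|^2&=|\Im G_{jj}|/y.\label{ward}
\end{align}
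If $\tilde G=(z-\tilde M)^{-1}$, then $G-\tilde G$ has norm at most $2/y$ and rank at most $\rank(M-\tilde M)$. Hence
\begin{equation}\label{rank}
\sum_j|G_{jj}-\tilde G_{jj}|\le2\rank(M-\tilde M)/y .
\end{equation}
In particular, removing an index changes the diagonal of $G$ by $O(1/y)$ in $\ell^1$. Suppose that the entries of $M$ are independent up to symmetry and that $\psi$ is real and $1$-Lipschitz. McDiarmid's inequality, applied row by row, gives
\begin{equation}\label{conc}
\p\Big(\Big|\frac1n\sum_j\big(\psi(G_{jj})-\E\psi(G_{jj})\big)\Big|\ge u\Big)\le2e^{-cny^2u^2}.
\end{equation}
The same holds for Lipschitz functions of the values at finitely many points $z$.

Let $G$ be fixed, let the $h_j$ be independent and centered with $\E h_j^2\le C/n$, and let $O:=\sum_{j\ne k}G_{jk}h_jh_k$. By \eqref{ward},
\begin{equation}\label{O2}
\E|O|^2\le\frac C{n^2y}|\Im\Tr G| .
\end{equation}
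If moreover $\E h_j^4\le C\eps/n$ with $\eps\ge1/n$, then
\begin{equation}\label{O4}
\E|O|^4\le\frac{C\eps^2}{y^2}\Big(\Big|\frac1n\Im\Tr G\Big|^2+\frac\eps n\sum_j|G_{jj}|^2\Big).
\end{equation}
Indeed, by decoupling \cite[Th.~3.1.1]{dlPG}, we may replace $(h_k)$ by an independent copy at the cost of a constant factor. For vectors $v_j$ we have $\E|\sum v_jh_j|^4\le Cn^{-2}(\sum|v_j|^2)^2+C\eps n^{-1}\sum|v_j|^4$. Applying this twice gives
\[
\E|O|^4\le\frac C{n^4}\Big(\sum_{j,k}|G_{jk}|^2\Big)^2+\frac{C\eps^2}{n^2}\sum_j\Big(\sum_k|G_{jk}|^2\Big)^2,
\]
and \eqref{O4} follows from \eqref{ward}.

\subsection{Distribution functions and Stieltjes transforms}
Let $\mu$ be a probability measure with Stieltjes transform $g$. Since $f_z(u)=\frac12-\frac1\pi\arg(z-u)$,
\begin{equation}\label{path}
\int(f_z-f_{z'})\,\ud\mu=-\frac1\pi\Im\int_{z'}^zg(w)\ud w .
\end{equation}
If $\mu((-\infty,\lam))\le p\le\mu((-\infty,\lam])$, then
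\begin{equation}\label{pleijel}
\Big|p-\frac12-\int f_z\,\ud\mu-\frac y\pi\Re g(z)\Big|\le Cy|\Im g(z)| .
\end{equation}
This is Pleijel's formula, which is also used for sharp cutoffs in \cite{CES}. To prove it, integrate the bound
\[
\Big|\frac12\operatorname{sgn}v-\frac1\pi\arctan v-\frac v{\pi(1+v^2)}\Big|\le\frac C{1+v^2}
\]
with $v=(\lam-u)/y$. The bound holds for any choice of $\operatorname{sgn}0$ in $[-1,1]$.

\end{document}
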